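\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{\bf HECKE OPERATORS AND THE FOCK REPRESENTATION OF THE QUANTUM MATRIX BALL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Pol}{\mathrm{Pol}(\mathrm{Mat}_{m,n})_q}
\newcommand{\Hol}{\mathbb{C}[\mathrm{Mat}_{m,n}]_q}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\maketitle

{\small
A theorem of Shklyarov, Sinel'shchikov and Vaksman singles out the Fock
representation of the $*$-algebra $\Pol$ as its one faithful irreducible
$*$-representation by bounded operators. We give a short proof for all $m$,
$n$ and $0<q<1$. It uses no quantum groups, only two commuting families of
self-adjoint Hecke operators. Positivity of the Fock form comes from a sum
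of squares, boundedness from a scalar recursion, and uniqueness from a
telescoping sum.
}

\section{Introduction}

The $*$-algebra $\Pol$ is a $q$-analogue of the algebra of polynomials on
the unit ball of $m\times n$ matrices. Its Fock representation is generated
by a vector which all the conjugate coordinates annihilate. D.~Shklyarov,
S.~Sinel'shchikov and L.~Vaksman \cite{SSV} proved that this representation
is bounded, faithful and irreducible, and that these properties
characterize it. The cases $m=1$ and $m=n=2$ had been studied in
\cite{PW,Tu}. For other bounded symmetric domains see \cite{V}.

The proof in \cite{SSV} identifies $\Pol$ with an algebra built from
generalized Verma modules and the universal $R$-matrix, embeds it into a
localization of $\mathbb{C}[SL_{m+n}]_q$, and uses a tensor product of $mn$
representations of the latter algebra. For $m=n$, O.~Bershtein,
O.~Giselsson and L.~Turowska \cite{BGT} found a simpler model of the Fock
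representation, based on $\mathbb{C}[SU_{2n}]_q$, and O.~Giselsson
\cite{Gi} went on to classify the irreducible representations. Both papers
quote the theorem itself from \cite{SSV}. G.~Letzter, S.~Sahi and
H.~Salmasian \cite{LSS} treat the algebraic side, including faithfulness,
over $\mathbb{C}(q)$ by means of $U_q\mathfrak{gl}_m\otimes
U_q\mathfrak{gl}_n$.

We work directly with the defining relations. The Fock form is written
through a braided symmetrizer, as in the theory of Wick algebras
\cite{BS,JSW,JPS}. The positivity theorems for braided operators in those
papers require norm at most $1$, whereas our operator has norm $q^{-2}$
when $m,n\ge2$. It is, however, a product $\sigma\tau$ of two commuting
self-adjoint Hecke operators, and the holomorphic relations say exactly that
$\sigma=\tau$. Replacing $\tau$ by $\sigma$ turns the symmetrizer into a sum
of squares. The same replacement reduces the commutation relation needed for
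uniqueness to an identity between antisymmetrizers.

Several ingredients are borrowed. Quadratic algebras attached to a pair of
Hecke operators, and their realization by symmetrizers, were studied by
Phung Ho Hai \cite{Hai}; we claim no novelty for the kernel found in lemma
\ref{pos}. The element $y$ of section \ref{sy}, and the idea of locating a
vacuum vector at the top of its spectrum, come from \cite{SSV}. What differs
is the proof of its commutation relation, which is patterned on the
telescoping proofs of quantum Cayley--Hamilton identities \cite{IOP}. The
minimal degree argument for faithfulness is that of \cite{JPS,SSV}.

We take for granted the braid relation for the standard $R$-matrix, two
facts about reduced words in the symmetric group, and the spectral theorem.
The first two items are stated in section \ref{sh}. No result of \cite{SSV}
is assumed, and no basis of ordered monomials is needed.

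The paper runs as follows. Section \ref{smr} formulates the results, and
section \ref{sh} rewrites the relations in terms of $\sigma$ and $\tau$.
Sections \ref{sp} and \ref{sb} construct the representation and establish
its properties. Sections \ref{sy} and \ref{su} prove uniqueness.

\section{Statement of the main results}\label{smr}

Fix $m,n\ge1$ and $0<q<1$, and put $h=q-q^{-1}$. Algebras are complex and
unital, and sesquilinear forms are linear in the first argument. The algebra
$\Hol$ has generators $z_a^\alpha$ of degree $1$, where $1\le a\le n$ and
$1\le\alpha\le m$, subject to
\begin{align}
z_a^\alpha z_b^\beta-qz_b^\beta z_a^\alpha&=0,
&& a=b,\ \alpha<\beta\quad\text{or}\quad a<b,\ \alpha=\beta,\label{r1}\\
z_a^\alpha z_b^\beta-z_b^\beta z_a^\alpha&=0,
&& a>b,\ \alpha<\beta,\label{r2}\\
z_a^\alpha z_b^\beta-z_b^\beta z_a^\alpha-hz_a^\beta z_b^\alpha&=0,
&& a<b,\ \alpha<\beta.\label{r3}
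\end{align}
The $*$-algebra $\Pol$ is defined by the same generators, the relations
(\ref{r1})--(\ref{r3}) together with their adjoints, and
\begin{equation}\label{r4}
(z_b^\beta)^*z_a^\alpha=(1-q^2)\delta_{ab}\delta^{\alpha\beta}
+q^2\sum_{a',b',\alpha',\beta'}R_{ba}^{b'a'}R_{\beta\alpha}^{\beta'\alpha'}
z_{a'}^{\alpha'}(z_{b'}^{\beta'})^*.
\end{equation}
Here the non-zero coefficients are
$$
R_{ba}^{ba}=q^{-1}\quad(a\ne b),\qquad R_{aa}^{aa}=1,\qquad
R_{aa}^{cc}=1-q^{-2}\quad(c>a).
$$
Relation (\ref{r4}) moves starred generators to the right, so
\begin{equation}\label{span}
\Pol=\mathrm{span}\{fg^*\mid f,g\in\Hol\}.
\end{equation}
From now on each of the letters $i,j,r,s$ stands for a pair $(a,\alpha)$,
and we write $z_i$ for $z_a^\alpha$.

The {\it Fock module} $\cH$ is the $\Pol$-module with one generator $v_0$
and the defining relations $z_i^*v_0=0$ for all $i$. Let $\cH_k$ be the span
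of the vectors $z_{i_1}\cdots z_{i_k}v_0$.

\begin{proposition}\label{form}
i) The map $\Hol\to\cH$, $f\mapsto fv_0$, is bijective.

ii) Exactly one sesquilinear form on $\cH$ satisfies $(v_0,v_0)=1$ and
$(fu,v)=(u,f^*v)$ for all $f\in\Pol$, $u,v\in\cH$. It is positive definite,
and the spaces $\cH_k$ are mutually orthogonal.
\end{proposition}

{\bf Proof.} See section \ref{sp}.

\begin{proposition}\label{bdd}
All the operators $T(f):v\mapsto fv$, $f\in\Pol$, are bounded on $\cH$.
\end{proposition}

{\bf Proof.} See section \ref{sb}.

\medskip

Extension by continuity gives the {\it Fock representation} $\overline T$ on
the completion $\overline{\cH}$.

\begin{theorem}[\cite{SSV}]\label{main}
The $*$-representation $\overline T$ is faithful and irreducible. Every
faithful irreducible $*$-representation of $\Pol$ by bounded operators on a
Hilbert space is unitarily equivalent to $\overline T$.
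\end{theorem}

{\bf Proof.} The first assertion is proposition \ref{irr}. The second
follows from proposition \ref{uniq}.

\section{The Hecke operators \boldmath$\sigma$ and $\tau$}\label{sh}

Standard bases are declared orthonormal, and the resulting inner products
are denoted by $\langle\cdot,\cdot\rangle$. Consider the operator on
$\mathbb{C}^d\otimes\mathbb{C}^d$ given by
$$
\check R(e_a\otimes e_b)=
\begin{cases}
e_b\otimes e_a+h\,e_a\otimes e_b,& a<b,\\
q\,e_a\otimes e_a,& a=b,\\
e_b\otimes e_a,& a>b.
\end{cases}
$$
By inspection, $\check R$ is self-adjoint and $\check R^2=1+h\check R$. Its
eigenvalues lie in $\{q,-q^{-1}\}$, and the eigenspace for $-q^{-1}$ is
spanned by the vectors $e_a\otimes e_b-q\,e_b\otimes e_a$, $a<b$. It
satisfies the braid relation \cite{J,FRT}
$$
(\check R\otimes1)(1\otimes\check R)(\check R\otimes1)=
(1\otimes\check R)(\check R\otimes1)(1\otimes\check R).
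$$

Let $E=\mathbb{C}^n\otimes\mathbb{C}^m$, with basis
$e_i=e_a^\alpha=e_a\otimes e_\alpha$, and identify $E^{\otimes k}$ with
$(\mathbb{C}^n)^{\otimes k}\otimes(\mathbb{C}^m)^{\otimes k}$. For
$1\le p<k$, let $\sigma_p$ be $\check R$ acting on the lower indices in
positions $p,p+1$, and let $\tau_p$ be $\check R$ acting on the upper
indices in these positions. Every $\sigma_p$ commutes with every
$\tau_{p'}$. Therefore the operators
$$B_p=\sigma_p\tau_p$$
are self-adjoint and satisfy the braid relations too. We omit the subscript
when $k=2$.

\begin{lemma}\label{rel}
i) $\Hol$ is the quotient of the tensor algebra
$\mathcal F=\bigoplus_{k\ge0}E^{\otimes k}$, via $e_i\mapsto z_i$, by the
ideal $I=\bigoplus_kI_k$ with
$$I_k=\sum_{p=1}^{k-1}\mathrm{Im}(\sigma_p-\tau_p).$$

ii) Relation (\ref{r4}) reads
\begin{equation}\label{wick}
z_i^*z_j=(1-q^2)\delta_{ij}+\sum_{r,s}
\langle B(e_j\otimes e_s),e_i\otimes e_r\rangle\,z_rz_s^*.
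\end{equation}
\end{lemma}

{\bf Proof.} i) We compute the image of $\sigma-\tau$, omitting the sign
$\otimes$. Let $a<b$ and $\alpha<\beta$. The operator kills the squares
$e_ie_i$. It sends $e_c^\alpha e_c^\beta$ and $e_c^\beta e_c^\alpha$ to
non-zero multiples of $e_c^\alpha e_c^\beta-qe_c^\beta e_c^\alpha$, and it
behaves likewise when the upper indices coincide. This gives (\ref{r1}). Put
$$
u=e_b^\alpha e_a^\beta-e_a^\beta e_b^\alpha,\qquad
u'=e_a^\alpha e_b^\beta-e_b^\beta e_a^\alpha-he_a^\beta e_b^\alpha .
$$
The remaining basis vectors $e_a^\alpha e_b^\beta$, $e_b^\beta e_a^\alpha$,
$e_a^\beta e_b^\alpha$, $e_b^\alpha e_a^\beta$ go to $u$, $-u$, $-u'$,
$u'-hu$ respectively. This gives (\ref{r2}) and (\ref{r3}).

ii) The definitions show that
$\langle\check R(e_a\otimes e_{b'}),e_b\otimes e_{a'}\rangle=qR_{ba}^{b'a'}$.
\hfill$\square$

\medskip

The next observation drives both of our computations. {\it If
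$\tau_p\xi=\sigma_p\xi$ for all $p$, then}
\begin{equation}\label{rev}
\tau_{p_1}\cdots\tau_{p_t}\,\xi=\sigma_{p_t}\cdots\sigma_{p_1}\,\xi.
\end{equation}
Indeed, replace the rightmost factor $\tau_{p_t}$ by $\sigma_{p_t}$, move it
to the left of the remaining $\tau$'s, and repeat.

Finally, we recall braided symmetrizers. Let $X$ be a self-adjoint operator
on $E\otimes E$ satisfying the braid relation, and let $X_p$ be its copy in
positions $p,p+1$. For a reduced expression $w=s_{p_1}\cdots s_{p_t}$ of
$w\in S_k$ in adjacent transpositions, the product
$X_w=X_{p_1}\cdots X_{p_t}$ depends only on $w$ \cite[\S1.2]{GP}. Put
$$
\Sigma_k(X)=\sum_{w\in S_k}X_w,\qquad
C_k(X)=1+X_1+X_1X_2+\dots+X_1X_2\cdots X_{k-1},
$$
with $\Sigma_0(X)=1$. Since $X_w^*=X_{w^{-1}}$, the operator $\Sigma_k(X)$
is self-adjoint.

Each $w\in S_k$ is uniquely a product $w'\,s_1s_2\cdots s_t$ with $w'$ in
the subgroup generated by $s_2,\dots,s_{k-1}$ and $0\le t<k$, and the
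lengths add \cite[\S2.1]{GP}. Using this, and pairing $w$ with $ws_p$, we
get two factorizations:
\begin{align}
\Sigma_k(X)&=\bigl(1\otimes\Sigma_{k-1}(X)\bigr)\,C_k(X),\label{f1}\\
\Sigma_k(X)&=\Bigl(\sum_{\ell(ws_p)>\ell(w)}X_w\Bigr)(1+X_p),
\qquad 1\le p<k,\label{f2}
\end{align}
where $\ell$ denotes length.

\section{Positivity of the Fock form}\label{sp}

\begin{lemma}\label{pos}
The operator $G_k=\Sigma_k(B)$ is non-negative, and its kernel is $I_k$.
\end{lemma}

{\bf Proof.} The quadratic relations for $\sigma_p$ and $\tau_p$ give
$$
(1+B_p)(\sigma_p-\tau_p)=
\sigma_p-\tau_p+(1+h\sigma_p)\tau_p-\sigma_p(1+h\tau_p)=0.
$$
By (\ref{f2}), $G_k$ vanishes on $I_k$. Now let
$\xi\in I_k^\perp=\bigcap_p\mathrm{Ker}(\sigma_p-\tau_p)$. Then
$\tau_w\xi=\sigma_w^*\xi$ by (\ref{rev}), and so
$$
\langle G_k\xi,\xi\rangle=\sum_{w\in S_k}\langle\sigma_w\tau_w\xi,\xi\rangle
=\sum_{w\in S_k}\langle\sigma_w^*\xi,\sigma_w^*\xi\rangle
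\ge\langle\xi,\xi\rangle .
$$
As $G_k$ is self-adjoint, the lemma follows. \hfill$\square$

\medskip

{\bf Proof} of proposition \ref{form}. Define a form on $\mathcal F$ by
making different degrees orthogonal and setting
$$
(\xi,\eta)=(1-q^2)^k\langle G_k\xi,\eta\rangle,\qquad
\xi,\eta\in E^{\otimes k}.
$$
By lemma \ref{pos} it is positive semidefinite with null space $I$. Define
operators $c_i$, $d_i$ on $\mathcal F$ by $c_i\xi=e_i\otimes\xi$, $d_i1=0$,
and
$$
\sum_ie_i\otimes d_i\xi=(1-q^2)\,C_k(B)\xi,\qquad
\xi\in E^{\otimes k},\ k\ge1.
$$
Formula (\ref{f1}) says that $(\xi,c_i\eta)=(d_i\xi,\eta)$. The identity
$C_{k+1}(B)=1+B_1(1\otimes C_k(B))$ gives
$$
\sum_ie_i\otimes d_ic_j\xi=(1-q^2)\,e_j\otimes\xi+
\sum_sB_1(e_j\otimes e_s\otimes d_s\xi),
$$
the last sum being absent for $k=0$. Comparing the coefficients of $e_i$, we
obtain (\ref{wick}) with $c_i$, $d_i$ in place of $z_i$, $z_i^*$.

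Being mutually adjoint, $c_i$ and $d_i$ preserve the null space $I$. They
therefore act on the pre-Hilbert space $\mathcal F/I=\Hol$. There $c_i$ is
left multiplication by $z_i$. So the $c_i$ satisfy (\ref{r1})--(\ref{r3}),
and their adjoints $d_i$ satisfy the adjoint relations. Thus $\Hol$ is a
$\Pol$-module with $z_i^*\cdot1=0$.

The module map $\cH\to\Hol$, $v_0\mapsto1$, is a left inverse of
$f\mapsto fv_0$, and the latter map is onto by (\ref{span}). This proves i)
and carries our inner product over to $\cH$.

For the uniqueness of the form, use (\ref{span}) to write any $f\in\Pol$ as
$\lambda+\sum_iz_if_i+\sum_ig_iz_i^*$ with $\lambda\in\mathbb C$. Let $v$ be
a vector in any module with a form for which $f^*$ is adjoint to $f$.
Suppose that $(v,v)=1$ and $z_i^*v=0$ for all $i$. Then $(fv,v)=\lambda$.
Applied to $g^*f$, this shows that
\begin{equation}\label{gns}
(fv,gv)=(fv_0,gv_0),\qquad f,g\in\Pol.
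\end{equation}
In particular the form on $\cH$ is unique. \hfill$\square$

\section{Boundedness, irreducibility and faithfulness of \boldmath$T$}
\label{sb}

{\bf Proof} of proposition \ref{bdd}. An operator on $\cH$ is bounded
whenever its adjoint is, so it suffices to treat $z=T(z_a^\alpha)$. We use
descending induction on $a+\alpha$. By (\ref{r4}),
$$z^*z=q^2zz^*+D,$$
where $D$ is a linear combination of $1$ and the operators
$T(z_c^\gamma)T(z_c^\gamma)^*$ with $c+\gamma>a+\alpha$. By the induction
hypothesis $D$ is bounded; in the first step it is the scalar $1-q^2$.

Let $N_k$ be the norm of the map $z:\cH_k\to\cH_{k+1}$ of finite-dimensional
spaces, and let $N_{-1}=0$. The restriction of $z^*$ to $\cH_k$ has norm
$N_{k-1}$. Hence
$$N_k^2\le q^2N_{k-1}^2+\|D\|,$$
and so $N_k^2\le\|D\|/(1-q^2)$ for all $k$. The spaces $\cH_k$ are mutually
orthogonal, whence $\|z\|=\sup_kN_k<\infty$. \hfill$\square$

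\begin{proposition}\label{irr}
$\overline T$ is irreducible and faithful.
\end{proposition}

{\bf Proof.} The common kernel of the operators $\overline T(z_i)^*$ is the
orthogonal complement of $\sum_iz_i\cH=\bigoplus_{k\ge1}\cH_k$, that is,
$\mathbb Cv_0$. A bounded operator commuting with $\overline T$ preserves
this line. Since $v_0$ is cyclic, such an operator is a scalar. So
$\overline T$ is irreducible.

Choose a homogeneous basis $\{b_\mu\}$ of $\Hol$ for which the vectors
$b_\mu v_0$ are orthonormal. The $z_i^*$ lower degree by one, and so
$$
b_\mu^*b_\nu v_0=\delta_{\mu\nu}v_0\qquad\text{if }\deg b_\mu\ge\deg b_\nu .
$$
By (\ref{span}), a non-zero $f\in\Pol$ is a finite sum
$\sum_\mu f_\mu b_\mu^*$ with $f_\mu\in\Hol$ not all zero. Among the indices
with $f_\nu\ne0$, take one with $\deg b_\nu$ minimal. Then
$T(f)b_\nu v_0=f_\nu v_0\ne0$ by proposition \ref{form}. \hfill$\square$

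\medskip

{\sc Remark.} The same argument shows that the products $b_\mu b_\nu^*$ are
linearly independent. Thus the normal ordering theorem of \cite{SSV} is
obtained along the way.

\section{The element \boldmath$y$}\label{sy}

We now construct a non-zero self-adjoint $y\in\Pol$ with
$z_i^*y=q^2yz_i^*$. Consider the following operators:
$$
A_k=\Sigma_k(-q^{-1}\sigma)=\sum_{w\in S_k}(-q)^{-\ell(w)}\sigma_w,\qquad
U_t=\sigma_1\sigma_2\cdots\sigma_t,\qquad U_0=1.
$$

\begin{lemma}\label{anti}
i) $A_k\sigma_p=\sigma_pA_k=-q^{-1}A_k$ for $1\le p<k$.

ii) $A_k=0$ for $k>n$.

iii) On $E^{\otimes(k+1)}$ one has
$U_k(A_k\otimes1)U_k^*=q^2(1\otimes A_k)+(1-q^2)A_{k+1}$.
\end{lemma}

{\bf Proof.} i) Apply (\ref{f2}) and
$(1-q^{-1}\sigma_p)(\sigma_p+q^{-1})=0$, and then take adjoints.

ii) A tensor in the image of $A_k$ lies in the $(-q^{-1})$-eigenspace of
each $\sigma_p$. So its coordinates vanish when two adjacent lower indices
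agree, and acquire a non-zero factor when two adjacent lower indices are
exchanged. For $k>n$ some lower index is repeated, so every coordinate
vanishes.

iii) The braid relations give $U_t\sigma_p=\sigma_{p+1}U_t$ for $p<t$. Hence
$$
U_k(A_k\otimes1)=(1\otimes A_k)U_k,\qquad
U_tU_{t-1}^*=\sigma_t\cdots\sigma_2U_t .
$$
From $\sigma_t^2=1+h\sigma_t$ we get
$U_tU_t^*=U_{t-1}U_{t-1}^*+hU_tU_{t-1}^*$, and therefore
$$U_kU_k^*=1+h\sum_{t=1}^k\sigma_t\cdots\sigma_2U_t.$$
Multiply on the left by $1\otimes A_k$. By i), each of
$\sigma_2,\dots,\sigma_k$ standing next to it becomes $-q^{-1}$. Since
$-qh=1-q^2$,
\begin{align*}
(1\otimes A_k)U_kU_k^*
&=(1\otimes A_k)\Bigl(1+(1-q^2)\sum_{t=1}^k(-q)^{-t}U_t\Bigr)\\
&=(1\otimes A_k)\bigl(q^2+(1-q^2)\,C_{k+1}(-q^{-1}\sigma)\bigr).
\end{align*}
Now use (\ref{f1}). \hfill$\square$

\medskip

We pass to matrices with entries in $\Pol$, regarding operators on
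$E^{\otimes k}$ as scalar matrices. For a matrix $M$, let $M^*$ be the
transpose with starred entries. Let $1_k\otimes M$ be the Kronecker product
of the identity matrix of $E^{\otimes k}$ with $M$, and abbreviate $1_1$ to
$1$. Let $Z_k$ be the row of all products $z_{i_1}\cdots z_{i_k}$, with
$Z_0=1$ and $Z_1=Z$. Then
\begin{equation}\label{zk}
Z_{k+1}=Z(1\otimes Z_k)=Z_k(1_k\otimes Z).
\end{equation}
Lemma \ref{rel} takes the form
\begin{equation}\label{mat}
\sigma_pZ_k^*=\tau_pZ_k^*,\qquad
Z^*Z=(1-q^2)+(1\otimes Z)\,B\,(1\otimes Z^*).
\end{equation}
In particular (\ref{rev}) applies to the column $\xi=Z_k^*$. Moving $Z^*$
through $k\ge1$ factors gives
\begin{equation}\label{move}
Z^*Z_k=(1-q^2)(1\otimes Z_{k-1})\,C_k(B)+
(1\otimes Z_k)\,B_1\cdots B_k\,(1_k\otimes Z^*).
\end{equation}
For $k=1$ this is (\ref{mat}). To pass from $k$ to $k+1$, multiply on the
right by $1_k\otimes Z$ and expand $1_k\otimes Z^*Z$ by (\ref{mat}).

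Put $[k]=1+q^{-2}+\dots+q^{-2(k-1)}$ and $[k]!=[1][2]\cdots[k]$, with
$[0]=0$ and $[0]!=1$. Define
$$
y_k=Z_kA_kZ_k^*,\qquad y=\sum_{k=0}^n\frac{(-1)^k}{[k]!}\,y_k .
$$
Clearly $y^*=y$ and $yv_0=v_0$. In particular $y\ne0$.

\begin{proposition}\label{ycomm}
$z_i^*y=q^2yz_i^*$ for all $i$.
\end{proposition}

{\bf Proof.} Introduce the columns
$W_k=(1-q^2)(1\otimes Z_{k-1})A_kZ_k^*$ for $k\ge1$, and put $W_0=0$. We
claim that
\begin{equation}\label{tele}
Z^*y_k=[k]W_k+q^2(1\otimes y_k)Z^*+W_{k+1}.
\end{equation}
For $k=0$ this says $Z^*=q^2Z^*+(1-q^2)Z^*$. For $k\ge1$, multiply
(\ref{move}) on the right by $A_kZ_k^*$ and look at the two summands.

The $\tau_p$ commute with $A_k$. By (\ref{mat}) and lemma \ref{anti} i),
$$B_pA_kZ_k^*=\sigma_pA_k\sigma_pZ_k^*=q^{-2}A_kZ_k^*,\qquad p<k.$$
So $C_k(B)$ may be replaced by $[k]$, and the first summand is $[k]W_k$.

By (\ref{zk}), $(1_k\otimes Z^*)A_kZ_k^*=(A_k\otimes1)Z_{k+1}^*$. By
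(\ref{rev}),
$$
B_1\cdots B_k(A_k\otimes1)Z_{k+1}^*
=U_k(A_k\otimes1)\,\tau_1\cdots\tau_kZ_{k+1}^*
=U_k(A_k\otimes1)U_k^*\,Z_{k+1}^*.
$$
Lemma \ref{anti} iii) now shows that the second summand is
$$q^2(1\otimes Z_kA_k)Z_{k+1}^*+W_{k+1}.$$
Since $Z_{k+1}^*=(1\otimes Z_k^*)Z^*$, this proves (\ref{tele}).

Summing (\ref{tele}) over $k$, we get
$$
Z^*y-q^2(1\otimes y)Z^*
=\sum_{k=0}^n\frac{(-1)^k}{[k]!}\bigl([k]W_k+W_{k+1}\bigr)
=\frac{(-1)^n}{[n]!}\,W_{n+1}.
$$
The right hand side is zero by lemma \ref{anti} ii). The entries of the left
hand side are $z_i^*y-q^2yz_i^*$. \hfill$\square$

\medskip

{\sc Remark.} It follows that $T(y)$ acts on $\cH_k$ as $q^{2k}$. The
alternating sum of products of $q$-minors denoted by $y$ in \cite{SSV} acts
in the same way, so the two elements coincide by faithfulness. We do not use
this.

\section{Uniqueness of the faithful irreducible representation}\label{su}

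A faithful representation does not annihilate $y$. The next statement
therefore completes the proof of theorem \ref{main}.

\begin{proposition}\label{uniq}
Let $\pi$ be an irreducible $*$-representation of $\Pol$ by bounded
operators on a Hilbert space $H$, with $\pi(y)\ne0$. Then $\pi$ is unitarily
equivalent to $\overline T$.
\end{proposition}

{\bf Proof.} Put $Y=\pi(y)$ and choose $c$ with $q^2\|Y\|<c<\|Y\|$. The
spectral subspace of the self-adjoint operator $Y$ for the set
$\{\lambda:|\lambda|\ge c\}$ is non-zero. Take a unit vector $v$ in it. For
each $k$ we can write $v=Y^ku_k$ with $\|u_k\|\le c^{-k}$. By proposition
\ref{ycomm},
$$
\|\pi(z_i^*)v\|=q^{2k}\|Y^k\pi(z_i^*)u_k\|
\le\Bigl(\frac{q^2\|Y\|}{c}\Bigr)^k\|\pi(z_i^*)\|.
$$
Letting $k\to\infty$, we find that $\pi(z_i^*)v=0$ for all $i$.

By (\ref{gns}), the rule $fv_0\mapsto\pi(f)v$ defines an isometry
$\cH\to H$ which intertwines $T$ and $\pi$. Its image is dense because $\pi$
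is irreducible. Hence it extends to a unitary equivalence between
$\overline T$ and $\pi$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BGT} O. Bershtein, O. Giselsson, L. Turowska, {\it Maximum modulus
principle for ``holomorphic functions'' on the quantum matrix ball},
J. Funct. Anal. {\bf 276} (2019), 1479--1509.

\bibitem{BS} M. Bo\.zejko, R. Speicher, {\it Completely positive maps on
Coxeter groups, deformed commutation relations, and operator spaces},
Math. Ann. {\bf 300} (1994), 97--120.

\bibitem{FRT} L. Faddeev, N. Reshetikhin, L. Takhtajan, {\it Quantization of
Lie groups and Lie algebras}, Leningrad Math. J. {\bf 1} (1990), 193--225.

\bibitem{GP} M. Geck, G. Pfeiffer, {\it Characters of Finite Coxeter Groups
and Iwahori--Hecke Algebras}, Oxford University Press, 2000.

\bibitem{Gi} O. Giselsson, {\it The universal $C^*$-algebra of the quantum
matrix ball and its irreducible $*$-representations}, arXiv:1801.10608.

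\bibitem{Hai} Phung Ho Hai, {\it Realizations of quantum hom-spaces,
invariant theory and quantum determinantal ideals}, arXiv:math/0005090.

\bibitem{IOP} A. Isaev, O. Ogievetsky, P. Pyatov, {\it On quantum matrix
algebras satisfying the Cayley--Hamilton--Newton identities}, J. Phys. A
{\bf 32} (1999), L115--L121.

\bibitem{J} M. Jimbo, {\it A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke
algebra, and the Yang--Baxter equation}, Lett. Math. Phys. {\bf 11} (1986),
247--252.

\bibitem{JPS} P. J{\o}rgensen, D. Proskurin, Yu. Samo\u{\i}lenko, {\it The
kernel of Fock representations of Wick algebras with braided operator of
coefficients}, arXiv:math-ph/0001011.

\bibitem{JSW} P. J{\o}rgensen, L. Schmitt, R. Werner, {\it Positive
representations of general commutation relations allowing Wick ordering},
J. Funct. Anal. {\bf 134} (1995), 33--99.

\bibitem{LSS} G. Letzter, S. Sahi, H. Salmasian, {\it Quantized Weyl
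algebras, the double centralizer property, and a new First Fundamental
Theorem for $U_q(\mathfrak{gl}_n)$}, arXiv:2206.09101.

\bibitem{PW} W. Pusz, S. Woronowicz, {\it Twisted second quantization},
Rep. Math. Phys. {\bf 27} (1989), 231--257.

\bibitem{SSV} D. Shklyarov, S. Sinel'shchikov, L. Vaksman, {\it Fock
representations and quantum matrices}, Internat. J. Math. {\bf 15} (2004),
855--894; arXiv:math/0410605.

\bibitem{Tu} L. Turowska, {\it Representations of a $q$-analogue of the
$*$-algebra $\mathrm{Pol}(\mathrm{Mat}_{2,2})$}, J. Phys. A {\bf 34} (2001),
2063--2070.

\bibitem{V} L. Vaksman, {\it Quantum Bounded Symmetric Domains}, American
Mathematical Society, 2010; arXiv:0803.3769.

\end{thebibliography}

\end{document}
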